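\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}
\def\O{\Omega}
\def\p{\partial}
\def\s{\sigma}
\def\ve{\varepsilon}
\def\R{\mathbb R}
\def\E{\mathbf E}
\def\H{\mathbf H}
\def\J{\mathbf J}
\def\F{\mathbf F}
\def\A{\mathbf A}
\def\h{\mathbf h}
\def\bk{\mathbf k}
\def\ba{\mathbf a}
\def\f{\mathbf f}
\def\w{\mathbf w}
\def\e{\mathbf e}
\def\0{\mathbf 0}
\def\X{\mathcal X}
\def\HN{\mathbb H_N(\O)}
\def\HD{\mathbb H_D(\O)}

\begin{document}

\title[Thermoelectric Model]{Existence and Boundedness of Weak Solutions for a Thermoelectric Model with Degenerate or Unbounded Conductivity}
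\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Maxwell equations coupled with Joule heating in a Lipschitz domain of arbitrary topology, under an electric or a tangential magnetic boundary condition. Pan and Zhang proved existence when the conductivity $\s$ lies between two positive constants. We obtain solutions with bounded temperature, for large data, when $\s$ may tend to zero, be unbounded, or oscillate. On a domain with handles, linear growth of $\s$ is the threshold for solvability of the electric problem. For the magnetic problem, divergence of $\int^\infty\s$ is the threshold in the decay of $\s$ for the temperature bound. The proof moves the non-exact part of the electric field onto planes where the temperature has high integrability. For conductivities between two positive constants we lower the integrability of the data from $q>3$ to the optimal $q=12/5$, and prove small data uniqueness on Lipschitz domains.
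\end{abstract}

\maketitle

\section{Introduction}

\subsection{The system}\

Let $\O\subset\R^3$ be a bounded Lipschitz domain with outer normal $\nu$, and let $\s:\R\to(0,\infty)$ be continuous. We consider the problems
\begin{equation}\label{PE}
\left\{\begin{aligned}
&\nabla\times[\s(u)^{-1}\nabla\times\H]=\0,\quad \nabla\cdot\H=0&&\text{in }\O,\\
&-\Delta u=\s(u)^{-1}|\nabla\times\H|^2&&\text{in }\O,\\
&u=u^0,\quad \nu\cdot\H=0,\quad \nu\times[\s(u)^{-1}\nabla\times\H]=\nu\times\E^0&&\text{on }\p\O,
\end{aligned}\right.
\end{equation}
where $\E^0$ is always assumed to be curl-free, and
\begin{equation}\label{PM}
\left\{\begin{aligned}
&\nabla\times[\s(u)^{-1}\nabla\times\H]=\0,\quad \nabla\cdot\H=0&&\text{in }\O,\\
&-\Delta u=\s(u)^{-1}|\nabla\times\H|^2&&\text{in }\O,\\
&u=u^0,\quad \nu\times\H=\nu\times\H^0&&\text{on }\p\O.
\end{aligned}\right.
\end{equation}
They describe the steady states of Yin's model \cite{Yin} of an electrically heated conductor. The unknowns are the temperature $u$ and the magnetic field $\H$. The current is $\J=\nabla\times\H$, and the electric field is $\E=\rho(u)\J$, where $\rho=1/\s$ is the resistivity.

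Kang and Kim \cite{KK} proved H\"older continuity of weak solutions of the equations, and Pan \cite{Pan} solved \eqref{PM} for small data. The closest earlier work is that of Pan and Zhang \cite[Theorems 1.1 and 1.2]{PZ}. Under the assumption
\begin{equation}\label{unif}
0<\s_1\le\s(s)\le\s_2\quad\text{for all }s\in\R,
\end{equation}
they proved existence for $\E^0\in L^q$, respectively $\H^0\in W^{1,q}$, with $q>3$. On $C^2$ domains they also proved boundedness, regularity and small data uniqueness. A two-dimensional relative of \eqref{PM}, with constant conductivity, was recently treated on Lipschitz polygons in \cite{BMS}.

Condition \eqref{unif} excludes common constitutive laws, such as $\s(s)\sim1/s$ for metals and $\s(s)=e^{-s}$ for thermistors. When $\E=\nabla\varphi$, the equations become the thermistor system, for which degenerate conductivities have been studied extensively; see \cite{CF,Xu1,Xu2,HK}. There the function
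\begin{equation}\label{Diess}
\int^u\rho(s)\,ds+\tfrac12\varphi^2
\end{equation}
solves the same linear equation as $\varphi$. This observation goes back to Diesselhorst. Cimatti \cite{C1,C2} combined it with the maximum principle to bound $u$ when $\varphi$ is prescribed on the boundary or on electrodes.

Two obstacles prevent the use of that argument here. If $\O$ has handles, $\varphi$ is multivalued and \eqref{Diess} is not a function on $\O$. In \eqref{PM}, moreover, the boundary values of $\varphi$ are not known. We shall see that each obstacle really changes the class of admissible conductivities.

We proceed as follows. Cutting off the boundary data by a function of the temperature gives a bound for the power $\int_\O\J\cdot\E$. It follows that on most planes $u$ is almost exponentially integrable. We then write $\E=\nabla\varphi+\bk$, where $\varphi$ is single-valued and $\bk$ is a bounded field which vanishes off these planes. This step is inspired by the choice of good spheres in the work of Bella and Sch\"affner \cite{BS} on non-uniformly elliptic equations. Finally we apply Moser's iteration to a variant of \eqref{Diess}. The Sobolev inequality it needs comes from the superharmonicity of $u$.

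\subsection{Main results}\

Let $\Pi$ be the $L^2$ projection onto the space $\HN$ of harmonic Neumann fields (see Section 2). For a curl-free field, $\Pi\E$ records the circulations of $\E$ around the handles of $\O$. A weak solution is called \emph{bounded} if $u\in L^\infty(\O)$. Uniqueness of $\H$ is understood modulo $\HN$ for \eqref{PE}, and modulo $\HD$ for \eqref{PM}.

We use two conditions, both concerning only large temperatures. The first is
\begin{equation}\label{div-rho}
\int_0^\infty\frac{ds}{\s(s)}=\infty .
\end{equation}
The second is that, for some $\beta\in(0,1)$ and some positive, nonincreasing, convex function $\theta$ defined for large $s$,
\begin{equation}\label{tame}
\theta(s)^2\le\s(s)\le e^{s^\beta}\theta(s)^2\quad\text{for all large }s.
\end{equation}
Condition \eqref{tame} holds whenever $|\log\s(s)|=O(s^a)$ for some $a\in(0,1)$, however $\s$ oscillates: take $\theta=\exp(-s^{a'})$ with $a<a'<\beta<1$. It does not limit the rate of decay, since it also holds for $e^{-s}$, $e^{-s^2}$, $\exp(-e^s)$, and so on.

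\begin{Thm}\label{main1}
Let $\O$ be a bounded Lipschitz domain. There is $c_0=c_0(\O)>0$ with the following property. Let $\s$ satisfy \eqref{div-rho}, let $u^0\in H^1(\O)\cap L^\infty(\O)$, and let $\E^0\in L^q(\O,\R^3)$ with $3<q<\infty$. Suppose either that $\Pi\E^0=\0$, or that \eqref{tame} holds and
\begin{equation}\label{growth}
\ell\,\|\Pi\E^0\|_{L^2(\O)}^2\le c_0,\qquad\text{where }\ell=\limsup_{s\to\infty}\frac{\s(s)}s .
\end{equation}
Then \eqref{PE} has a bounded weak solution. Moreover:
\begin{itemize}
\item[(i)] Every bounded weak solution satisfies $|u|\le M$, where $M$ depends only on $\O,q,\s$ and on upper bounds for $\|u^0\|_{L^\infty(\O)}$ and $\|\E^0\|_{L^q(\O)}$.
\item[(ii)] If $\s$ is locally Lipschitz, there is $\eta=\eta(\O,q,\s,\|u^0\|_{L^\infty(\O)})>0$ such that the bounded weak solution is unique when $\|\E^0\|_{L^q(\O)}<\eta$.
\end{itemize}
\end{Thm}

If $\s(s)=o(s)$, then \eqref{div-rho} and \eqref{growth} hold automatically, so the data may be arbitrarily large. The existence statement for $\Pi\E^0=\0$ is in essence Cimatti's. The new case is $\Pi\E^0\ne\0$.

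\begin{Thm}\label{main2}
Let $\O$ be a bounded Lipschitz domain, $u^0\in H^1(\O)\cap L^\infty(\O)$, and $\H^0\in W^{1,q}(\O,\R^3)$ with $3<q<\infty$. Let $\s$ satisfy \eqref{div-rho} and
\begin{equation}\label{div-sigma}
\int_0^\infty\s(s)\,ds=\infty .
\end{equation}
If $\HN\neq\{\0\}$, assume also \eqref{tame}. Then \eqref{PM} has a bounded weak solution. Statements {\rm(i)} and {\rm(ii)} of Theorem \ref{main1} hold with $\|\H^0\|_{W^{1,q}(\O)}$ in place of $\|\E^0\|_{L^q(\O)}$.
\end{Thm}

The results of \cite{PZ} can also be improved within the class \eqref{unif}. Put $\F^0=\E^0$ for \eqref{PE}. For \eqref{PM} put $\F^0=\nabla\times\H^0$, where $\H^0\in H(\curl,\O)$.

\begin{Thm}\label{main3}
Let $\O$ be a bounded Lipschitz domain, let $\s$ satisfy \eqref{unif}, and let $u^0\in H^1(\O)$. If $\F^0\in L^{12/5}(\O,\R^3)$, then \eqref{PE}, respectively \eqref{PM}, has a weak solution. If $\F^0\in L^q(\O,\R^3)$ with $3<q<\infty$, then moreover:
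\begin{itemize}
\item[(i)] If $u^0$ is bounded, every weak solution is bounded.
\item[(ii)] If $\s$ has Lipschitz constant $L$, there is $\eta=\eta(\O,q,\s_1,\s_2,L)>0$, independent of $u^0$, such that the weak solution is unique when $\|\F^0\|_{L^q(\O)}<\eta$.
\end{itemize}
\end{Thm}

Our last theorem concerns the sharpness of \eqref{growth}, \eqref{div-sigma} and the exponent $12/5$.

\begin{Thm}\label{main4}\
\begin{itemize}
\item[(i)] Let $\liminf_{s\to\infty}\s(s)/s>0$ and $u^0\in H^1(\O)\cap L^\infty(\O)$. Then \eqref{PE} has no weak solution once $\|\Pi\E^0\|_{L^2(\O)}$ exceeds a constant depending on $\O$, $\s$ and $\|u^0\|_{L^\infty(\O)}$.
\item[(ii)] Let $\s$ be bounded with $\int_0^\infty\s<\infty$. On a solid torus there are bounded weak solutions $(u_\lambda,\H_\lambda)$ of \eqref{PM}, with $u^0=0$ and with data $\H^0_\lambda$ bounded in every $C^k(\overline\O,\R^3)$, such that $\|u_\lambda\|_{L^\infty(\O)}\to\infty$ as $\lambda\to\infty$.
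\item[(iii)] Let $\s\equiv1$ and $u^0=0$. On a ball there are data $\E^0$ and $\H^0$, lying in $L^q$ and $W^{1,q}$ respectively for every $q<12/5$, for which \eqref{PE} and \eqref{PM} have no weak solution.
\end{itemize}
\end{Thm}

For example, let $\s(s)=(1+|s|)^a$ with $a\in\R$. On any Lipschitz domain with a handle, \eqref{PE} is solvable for all data $(u^0,\E^0)\in(H^1\cap L^\infty)\times L^q$ \emph{if and only if} $a<1$. Without handles, $a=1$ is admissible as well. Problem \eqref{PM} is solvable with a temperature bound for $-1\le a\le1$, which includes metals, and the bound fails for every $a<-1$.

We do not know whether \eqref{tame} can be omitted on domains with handles, or whether \eqref{div-rho} can be relaxed in Theorem \ref{main2}. Theorem \ref{main4}(ii) asserts the failure of the bound, not nonexistence.

Section 2 contains the lemmas on curl-free fields. Section 3 treats existence under \eqref{unif}. In Section 4 we prove the temperature bound and the existence statement of Theorem \ref{main1}. Uniqueness is proved in Section 5, Theorem \ref{main2} in Section 6, and Theorem \ref{main4} in Section 7.

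\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\O)$. Integrals are over $\O$ unless another set is shown. As usual, $H(\curl,\O)$ consists of the $L^2$ fields with curl in $L^2$, and $H(\divg0,\O)$ of the divergence-free $L^2$ fields. A subscript $0$ indicates vanishing tangential, respectively normal, trace. The spaces $\HN$ and $\HD$ consist of the curl-free and divergence-free $L^2$ fields with vanishing normal, respectively tangential, trace. They have finite dimension.

Let $H^1_c(\O)$ be the space of $H^1$ functions that are constant on each component of $\p\O$. We have the orthogonal decompositions
\begin{equation}\label{Helm}
\begin{aligned}
L^2(\O,\R^3)&=[\nabla\times H(\curl,\O)]\oplus\nabla H^1_c(\O)\\
&=[\nabla\times H_0(\curl,\O)]\oplus\nabla H^1(\O)\oplus\HN .
\end{aligned}
\end{equation}
See \cite[Theorem 5.3]{BPS}, and \cite[Proposition 3.18]{ABDG} for the identity $\nabla H_c^1(\O)=\nabla H^1_0(\O)\oplus\HD$. The curl-free $L^2$ fields are the elements of $\nabla H^1(\O)\oplus\HN$.

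We recall three standard facts. First, say that $f$ has \emph{median zero} if $\{f>0\}$ and $\{f<0\}$ both have measure at most $|\O|/2$. For such $f\in H^1(\O)$,
\begin{equation}\label{Sob}
\|f\|_6+\|f\|_{L^2(\p\O)}\le C(\O)\|\nabla f\|_2 .
\end{equation}
Second, for $q>3$, Stampacchia's lemma \cite[Lemma II.B.1]{KS} gives
\begin{equation}\label{Stamp}
\|(f-t)_+\|_6\le A\,|\{f>t\}|^{\frac12-\frac1q}\ \text{ for all }t\ge t_0
\quad\Longrightarrow\quad f\le t_0+C(\O,q)A .
\end{equation}
Third, if $v\in H^1(\R^2)$ vanishes outside a disc $B$ and $\int_{\R^2}|\nabla v|^2\le1$, the Trudinger--Moser inequality \cite{Mo} gives
\begin{equation}\label{TM}
\int_Be^{v^2}\le C|B| .
\end{equation}

\begin{Lem}\label{smooth}
There are an open set $\O'\supset\overline\O$ and a linear map $\h\mapsto\widehat\h$ from $\HN$ to the smooth curl-free fields on $\O'$, with $\|\widehat\h\|_{L^\infty(\O')}\le C(\O)\|\h\|_2$, such that every curl-free $\E\in L^q(\O,\R^3)$, $2\le q<\infty$, can be written as
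$$\E=\nabla\varphi+\widehat{\Pi\E},\qquad \|\varphi\|_{W^{1,q}(\O)}\le C(\O,q)\|\E\|_q .$$
\end{Lem}

\begin{proof}
A Lipschitz domain admits a smooth, compactly supported vector field which is uniformly transversal to $\p\O$ and points inward (see \cite{HMT}). Its flow $\Phi_t$ maps $\overline\O$ into $\O$ for $t>0$. Choose $\O'$ with $\overline\O\subset\O'\Subset\Phi_1^{-1}(\O)$. Each $\h\in\HN$ is a smooth closed $1$-form in $\O$, and we let $\widehat\h$ be its pull-back by $\Phi_1$. Since $\Phi_1:\O\to\O$ is homotopic to the identity, $\h-\widehat\h$ is a gradient in $\O$. Hence so is $\E-\widehat{\Pi\E}$, and the estimate is Poincar\'e's inequality.
\end{proof}

\begin{Lem}\label{period}
There are finitely many $\A_j\in C^\infty(\R^3,\R^3)$, with $\nabla\times\A_j$ compactly supported in $\O$, such that every curl-free $\E\in L^2(\O,\R^3)$ satisfies
$$\|\Pi\E\|_2\le C(\O)\sum_j\Big|\int\E\cdot\nabla\times\A_j\Big| .$$
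\end{Lem}

\begin{proof}
The divergence-free fields in $C_c^\infty(\O,\R^3)$ are dense in $H_0(\divg0,\O)$ \cite[Theorem I.2.8]{GR}. Approximate an orthonormal basis $(\h_j)$ of $\HN$ by such fields $\mathbf v_j$, so closely that the matrix $(\int\h_i\cdot\mathbf v_j)$ is invertible. Each $\mathbf v_j$ is the curl of a smooth field on $\R^3$, and $\int\E\cdot\mathbf v_j=\int\Pi\E\cdot\mathbf v_j$.
\end{proof}

The next lemma is our tool for handles. It moves a curl-free field, without changing its circulations, onto a set where a given $H^1$ function is as integrable as in two dimensions.

\begin{Lem}\label{cold}
Let $\h\in\HN$ and $A>0$, and let $v\in H_0^1(\O)$ with $\|\nabla v\|_2\le A$. There is $\chi\in W^{1,\infty}(\O)$ such that $\bk=\widehat\h+\nabla\chi$ satisfies
$$\|\chi\|_{W^{1,\infty}(\O)}+\|\bk\|_\infty\le C\|\h\|_2,\qquad \int_{\{\bk\ne\0\}}e^{cv^2/A^2}\le C ,$$
where $c,C>0$ depend only on $\O$.
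\end{Lem}

\begin{proof}
Fix $\delta>0$ such that $B(x_0,3\delta)\subset\O'$ for all $x_0\in\overline\O$, and extend $v$ by zero. For $i=1,2,3$, let $G_i$ be the set of $t\in\R$ for which the restriction of $v$ to the plane $\{x_i=t\}$ belongs to $H^1(\R^2)$ and has Dirichlet integral at most $A^2/\delta$. By Fubini's theorem and Chebyshev's inequality, $|\R\setminus G_i|\le\delta$. Applying \eqref{TM} on these planes and integrating in $t$, we get
$$\int_{G}e^{\delta v^2/A^2}\le C(\O),\qquad G=\{x\in\O:\ x_i\in G_i\text{ for some }i\}.$$

Put $P_i(t)=\int_0^t\mathbf 1_{G_i}$ and $P(x)=(P_1(x_1),P_2(x_2),P_3(x_3))$. The map $P$ is Lipschitz, and $|P(x)-x|<2\delta$. Let $\chi(x)$ be the line integral of $\widehat\h$ along the segment from $x$ to $P(x)$, so that $|\chi|\le2\delta\|\widehat\h\|_{L^\infty(\O')}$. On $B(x_0,3\delta)$ we have $\widehat\h=\nabla\phi$ for a smooth function $\phi$, and then $\chi=\phi\circ P-\phi$ on $B(x_0,\delta)$. Hence the components of $\bk$ are
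$$k_i(x)=\widehat h_i(P(x))\,\mathbf 1_{G_i}(x_i)\quad\text{a.e.}$$
Thus $|\bk|\le\|\widehat\h\|_{L^\infty(\O')}$, and $\bk$ vanishes almost everywhere outside $G$.
\end{proof}

\section{Existence of Weak Solutions}

The following definition agrees with the one in \cite{PZ} when \eqref{unif} holds.

\begin{Def}
Let $u\in u^0+H_0^1(\O)$ and $\H\in H(\divg0,\O)\cap H(\curl,\O)$. Suppose that $\E=\rho(u)\nabla\times\H$ belongs to $L^2(\O,\R^3)$ and that
\begin{equation}\label{heat}
\int\nabla u\cdot\nabla\zeta=\int\s(u)|\E|^2\zeta\qquad\forall\zeta\in H_0^1(\O)\cap L^\infty(\O).
\end{equation}
The pair $(u,\H)$ is a weak solution of \eqref{PE} if $\H\in H_0(\divg0,\O)$ and $\int(\E-\E^0)\cdot\nabla\times\w=0$ for all $\w\in H_0(\divg0,\O)\cap H(\curl,\O)$. It is a weak solution of \eqref{PM} if $\H-\H^0\in H_0(\curl,\O)$ and $\int\E\cdot\nabla\times\w=0$ for all $\w\in H(\divg0,\O)\cap H_0(\curl,\O)$.
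\end{Def}

To treat both problems at once, set
$$\begin{array}{llll}
\text{for \eqref{PE}:}& V=H_c^1(\O),& \X=\nabla V,& \J^0=\0;\\[2pt]
\text{for \eqref{PM}:}& V=H^1(\O),& \X=\nabla V\oplus\HN,& \J^0=\nabla\times\H^0,\quad\E^0=\0 .
\end{array}$$
The conditions on the divergence and normal trace of $\H$ and $\w$ can always be met by subtracting a gradient. So by \eqref{Helm}, finding a weak solution amounts to finding $u\in u^0+H^1_0(\O)$ and $\E$ which satisfy \eqref{heat} and
\begin{equation}\label{red}
\E-\E^0\in\X,\qquad \J-\J^0\in\X^\perp,\qquad \J=\s(u)\E .
\end{equation}
The current $\J$ then determines $\H$ modulo $\HN$, respectively $\HD$. In both cases $\nabla\times\E=\0$ and $\nabla\cdot\J=0$.

Let $u^h$ be the harmonic function in $u^0+H_0^1(\O)$, and let $\tau\in H_0^1(\O)\cap L^\infty(\O)$ solve $-\Delta\tau=1$. Testing \eqref{heat} with $\min\{(u^h-u)_+,1\}$ gives $u\ge u^h$. Testing it with $\tau$ gives $\int(u-u^h)=\int\tau\s(u)|\E|^2$. Hence, if $|u^0|\le m$,
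\begin{equation}\label{L1}
u\ge-m,\qquad \int(u-m)_+\le C(\O)D,\qquad\text{where } D=\int\s(u)|\E|^2 .
\end{equation}

\begin{Lem}\label{linear}
Let $\alpha$ be a measurable function with $0<\s_1\le\alpha\le\s_2$, and let $\F^0\in L^q(\O,\R^3)$, $2\le q<\infty$. There is a unique $\E\in\E^0+\X$ with $\alpha\E-\J^0\in\X^\perp$. Write $\E=\nabla w+\ba$, where $w\in V$ has median zero, $\ba=\E^0$ for \eqref{PE}, and $\ba=\widehat{\Pi\E}$ for \eqref{PM}. Then for all $\zeta\in H_0^1(\O)$, with $C=C(\O,q,\s_1,\s_2)$,
\begin{align}
&\int|\E|^2|\zeta|\le C\|\F^0\|_{12/5}^2\|\nabla\zeta\|_2&&\text{if }q\ge12/5,\label{dual}\\
&\|w\|_\infty\le C\|\F^0\|_q,\qquad \|\zeta\E\|_2\le C\|\F^0\|_q\|\nabla\zeta\|_2&&\text{if }q>3.\label{mult}
\end{align}
\end{Lem}

\begin{proof}
The Lax--Milgram theorem in $\X$ gives $\E$, with $\|\E\|_2\le C\|\F^0\|_2$. Put $\f=\alpha\ba-\J^0$. Then $\|\ba\|_r+\|\f\|_r\le C\|\F^0\|_r$ for $2\le r\le q$, and
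\begin{equation}\label{weq}
\int(\alpha\nabla w+\f)\cdot\nabla\zeta=0\qquad\forall\zeta\in V .
\end{equation}
Test \eqref{weq} with $wv$, where $v\ge0$ is Lipschitz with compact support in $\O$. This gives
\begin{equation}\label{cacc}
\int|\nabla w|^2v\le C\int|\f|^2v+C\int|w|\,(|\nabla w|+|\f|)\,|\nabla v| .
\end{equation}
By density and Fatou's lemma, it suffices to prove \eqref{dual} and \eqref{mult} for $\zeta\in C_c^\infty(\O)$.

Let $q\ge12/5$ and $w_j=\max\{-j,\min\{w,j\}\}$. Apply \eqref{Sob} to $w_j|w_j|$ and test \eqref{weq} with $w_j^3\in V$. We obtain
$$\|w_j\|_{12}^2\le C\|w_j\nabla w_j\|_2\le C\|w_j\f\|_2\le C\|w_j\|_{12}\|\f\|_{12/5}.$$
Letting $j\to\infty$, we find $\|w\nabla w\|_2+\|w\f\|_2\le C\|\f\|_{12/5}^2$. Now \eqref{cacc} with $v=|\zeta|$, together with the H\"older and Sobolev inequalities, gives \eqref{dual}.

Let $q>3$. For $t\ge0$ the functions $(\pm w-t)_+$ lie in $V$ and have median zero. Testing \eqref{weq} with them and using \eqref{Sob} and \eqref{Stamp}, we get $\|w\|_\infty\le C\|\f\|_q$. Then \eqref{cacc} with $v=\zeta^2$ gives $\|\zeta\nabla w\|_2\le C(\|\f\|_3+\|w\|_\infty)\|\nabla\zeta\|_2$, and \eqref{mult} follows.
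\end{proof}

The following identity replaces the equation satisfied by \eqref{Diess}.

\begin{Lem}\label{identity}
Assume \eqref{unif} and $|u^0|\le m$. Let $(u,\H)$ be a weak solution, and suppose that $\E=\nabla\varphi+\bk$ with $\varphi\in H^1(\O)\cap L^\infty(\O)$. Put
\begin{equation}\label{psi}
U=\int_m^{\max\{u,m\}}\rho(s)\,ds,\qquad \psi=1+U+\varphi^2 .
\end{equation}
If $z\in H_0^1(\O)\cap L^\infty(\O)$ vanishes on $\{u\le m\}$, then
\begin{equation}\label{id}
\int\s(u)(\nabla\psi+2\varphi\bk)\cdot\nabla z+\int\s(u)|\nabla\varphi|^2z=\int\s(u)|\bk|^2z .
\end{equation}
\end{Lem}

\begin{proof}
Almost everywhere, $\nabla u\cdot\nabla z=\s(u)\nabla U\cdot\nabla z$. Add \eqref{heat} with $\zeta=z$ to the identity $\int\J\cdot\nabla(2\varphi z)=0$, and use $2\E\cdot\nabla\varphi-|\E|^2=|\nabla\varphi|^2-|\bk|^2$.
\end{proof}

\begin{Thm}\label{exist}
Assume \eqref{unif}, $u^0\in H^1(\O)$ and $\F^0\in L^{12/5}(\O,\R^3)$. Then \eqref{PE}, respectively \eqref{PM}, has a weak solution. If $u^0$ is bounded and $\F^0\in L^q(\O,\R^3)$ with $q>3$, every weak solution is bounded.
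\end{Thm}

\begin{proof}
{\it Step 1}. For $v\in L^2(\O)$, let $\E_v$ be given by Lemma \ref{linear} with $\alpha=\s(v)$. By \eqref{dual}, the equation $-\Delta u=\s(v)|\E_v|^2$ has a unique solution $u=\mathrm T(v)\in u^0+H_0^1(\O)$, and the range of $\mathrm T$ is bounded in $H^1(\O)$.

Let $v_j\to v$ in $L^2(\O)$. Since $\E_{v_j}-\E_v\in\X$ is orthogonal to $\s(v_j)\E_{v_j}-\s(v)\E_v$,
\begin{equation}\label{diff}
\s_1\|\E_{v_j}-\E_v\|_2\le\|(\s(v_j)-\s(v))\E_v\|_2 .
\end{equation}
The right side tends to zero by dominated convergence. So the heat sources converge in $L^1(\O)$, and $\mathrm T(v)$ is the only weak $H^1$ limit point of $\mathrm T(v_j)$. Thus $\mathrm T$ is continuous on $L^2(\O)$ and has relatively compact range. Schauder's theorem gives a fixed point, which yields a weak solution.

{\it Step 2}. Let $|u^0|\le m$ and $q>3$. By \eqref{mult} we may apply Lemma \ref{identity} with $\varphi=w$ and $\bk=\ba$. Take $z=\min\{(\psi-t)_+,j\}$ with $t\ge1+\|w\|_\infty^2$. Then
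$$\|\nabla z\|_2^2\le C\big(\|w\|_\infty\|\nabla z\|_2+\|\ba\|_3\|z\|_6\big)\|\ba\|_{L^2(\{\psi>t\})}.$$
Hence $\|z\|_6\le A|\{\psi>t\}|^{1/2-1/q}$, with $A$ independent of $j$ and $t$. Let $j\to\infty$. By \eqref{Stamp}, $\psi$ is bounded, and therefore so is $u$.
\end{proof}

\section{Boundedness of Weak Solutions}

\subsection{Truncation and cut-off functions}\label{setup}\

In this section and in Section 6 we assume the hypotheses of Theorem \ref{main1} or of Theorem \ref{main2}. Let $m\ge1$ be an upper bound for $\|u^0\|_\infty$ and for $\|\E^0\|_q$, respectively $\|\H^0\|_{W^{1,q}(\O)}$. For $n>m+1$ put
$$\s_n(s)=\s(\max\{-m,\min\{s,n\}\}).$$
This function satisfies \eqref{unif}. Let $(u,\H)$ be any weak solution of the problem with conductivity $\s_n$. By Theorem \ref{exist}, such solutions exist and are bounded.

Our aim is to find $M$, independent of $n$ and of the solution, such that
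\begin{equation}\label{aim}
u\le M\qquad\text{whenever }n\ge M .
\end{equation}
Since $u\ge-m$, the pair $(u,\H)$ then solves the original problem. Conversely, a bounded weak solution of the original problem solves the truncated problem for all large $n$. So \eqref{aim} gives both existence and statement (i).

From now on, constants $C$ depend only on $\O,q,m$ and the original function $\s$. Further dependence is shown by a subscript. We drop the index $n$, and inside integrals over $\O$ we write $\s,\rho$ for $\s_n(u),1/\s_n(u)$. On each set $\{u\le T\}$ both are bounded by $C_T$.

A \emph{cut-off} is a Lipschitz, piecewise $C^1$, nonincreasing function $g:\R\to[0,1]$ with $g=1$ on $(-\infty,m]$. Then $1-g(u)\in H_0^1(\O)$, and testing \eqref{heat} with it gives
\begin{equation}\label{level}
\int|g'(u)||\nabla u|^2\le D .
\end{equation}
We denote by $g_T$ the cut-off $(1-(s-m)_+/T)_+$. For $f=\s$ or $f=\rho$ and $\ve>0$, we also use the cut-off
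\begin{equation}\label{opt}
g(s)=\Big(1-\ve\int_m^{\max\{s,m\}}f\Big)_+,\qquad\text{which satisfies}\quad \frac{(g')^2}{f}=\ve|g'| .
\end{equation}
If the original $f$ has divergent integral, then for large $n$ this $g$ does not depend on $n$, and it vanishes beyond a level $C_\ve$. Only finitely many values of $\ve$ will be used, and they do not depend on $n$. We take $n$ larger than the corresponding levels.

Next we fix a weight. There is a positive, nonincreasing, convex, Lipschitz function $\theta$ on $[-m,\infty)$ with $\theta^2\le\s$. If \eqref{tame} is assumed, continue the function given there to the left along a supporting line, and multiply it by a small constant. In this case we also have
\begin{equation}\label{tame2}
\s(s)\le Ce^{|s|^\beta}\theta(s)^2\qquad\text{for }s\ge-m.
\end{equation}
If \eqref{tame} is not assumed, take $\theta(s)=\int_s^\infty(t-s)e^{-t-m}\min_{[-m,t]}\sqrt\s\,dt$. All these properties persist, with the same constants, for $\s_n$ and $\theta(\min\{s,n\})$. We denote the latter function again by $\theta$.

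Put $\Theta=\theta(u)$. Then $0<\Theta\le C$, and $\Theta\ge1/C_T$ on $\{u\le T\}$.

\begin{Lem}\label{wSob}
For $f\in H_0^1(\O)\cap L^\infty(\O)$ we have $\|\Theta f\|_6^2\le C\int\s|\nabla f|^2$.
\end{Lem}

\begin{proof}
We use the classical ground state substitution. Suppose first that $\theta$ is smooth, and let $v=\Theta f^2\ge0$. By \eqref{heat},
$$\int\nabla\Theta\cdot\nabla v=\int\s|\E|^2\theta'(u)v-\int\theta''(u)|\nabla u|^2v\le0 .$$
Since $|\nabla(\Theta f)|^2=\Theta^2|\nabla f|^2+\nabla\Theta\cdot\nabla v$, Sobolev's inequality gives $\|\Theta f\|_6^2\le C\int\Theta^2|\nabla f|^2$. This inequality extends to a general $\theta$ by mollification. Finally, $\Theta^2\le\s(u)$.
\end{proof}

\subsection{Consequences of a bound for the power}\label{common}\

This subsection applies to both problems. In it we assume
\begin{equation}\label{power}
D=\int\s|\E|^2\le C,
\end{equation}
which will be verified for each problem separately.

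\begin{Lem}\label{gauge}
We can write $\E=\nabla\varphi+\bk$, with $\varphi\in H^1(\O)\cap L^\infty(\O)$ and $\|\bk\|_\infty\le C$, so that the following hold.
\begin{itemize}
\item[(i)] If \eqref{tame} is not assumed, then $\bk=\0$. Otherwise $W=\exp(|u|^\beta)$ satisfies $\int_{\{\bk\neq\0\}}W^r\le C_r$ for every $r<\infty$.
\item[(ii)] For each $\delta>0$, the function $\psi$ of \eqref{psi} satisfies $|\{\psi>C_\delta\}|\le\delta$.
\item[(iii)] For problem \eqref{PE}, $\varphi$ has the same trace as a function $\varphi^*$ with $\|\varphi^*\|_{H^1(\O)}+\|\varphi^*\|_\infty\le C$.
\end{itemize}
\end{Lem}

\begin{proof}
{\it Step 1}. Let $\A_j$ be as in Lemma \ref{period}. Since $(1-g_1(u))\A_j\in H_0^1(\O,\R^3)$, we have
$$\int\E\cdot\nabla\times\A_j=\int\E\cdot\nabla\times(g_1(u)\A_j).$$
The last integrand vanishes where $u>m+1$. So \eqref{power} and \eqref{level} show that $\h=\Pi\E$ satisfies $\|\h\|_2\le C$. For \eqref{PE} we have $\h=\Pi\E^0$. Thus, in both problems, $\h=\0$ if \eqref{tame} is not assumed. We then put $\chi=0$ and $\bk=\0$.

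If \eqref{tame} is assumed, fix $\gamma\in(\beta,1)$ and put $v=(1+(u-m)_+)^{\gamma/2}-1\in H_0^1(\O)$. Inequality \eqref{level} for the cut-off $(1+(s-m)_+)^{\gamma-1}$ gives $\|\nabla v\|_2\le C$. Take $\chi$ and $\bk$ from Lemma \ref{cold}. Since $\gamma>\beta$ and $u\ge-m$, statement (i) follows.

{\it Step 2}. Let $w$ be as in Lemma \ref{linear}. It is bounded, although not yet uniformly in $n$. For \eqref{PE}, write $\E^0=\nabla\varphi^0+\widehat\h$ by Lemma \ref{smooth}, so that $\|\varphi^0\|_{H^1(\O)}+\|\varphi^0\|_\infty\le C$. For \eqref{PM} put $\varphi^0=0$. Then $\E=\nabla\varphi+\bk$ with $\varphi=w+\varphi^0-\chi+c$. We choose the constant $c$ so that $\varphi$ has median zero.

For $T,\lambda\ge1$ let $f=g_{2T}(u)\max\{-1,\min\{\varphi/\lambda,1\}\}$. This function has median zero. By \eqref{power}, $\int_{\{u\le m+2T\}}|\nabla\varphi|^2\le C_T$. Together with \eqref{level} and \eqref{Sob}, this gives
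$$\|f\|_2^2+\|f\|_{L^2(\p\O)}^2\le C\|\nabla f\|_2^2\le C/T+C_T/\lambda^2 .$$
Where $|\varphi|>\lambda$ and $u\le m+T$ we have $|f|\ge1/2$. Moreover $u\le m$ on $\p\O$, and $|\{u>m+T\}|\le C/T$ by \eqref{L1}. Therefore
$$|\{|\varphi|>\lambda\}\cup\{u>m+T\}|+\mathcal H^2(\p\O\cap\{|\varphi|>\lambda\})\le C/T+C_T/\lambda^2 .$$
The right side is as small as we wish if first $T$ and then $\lambda$ is taken large. Since $U\le C_T$ on $\{u\le m+T\}$, we obtain (ii).

For \eqref{PE}, on each of the finitely many components $\Gamma_i$ of $\p\O$ we have $\varphi=\varphi^0-\chi+c_i$ with a constant $c_i$. Making the right side above smaller than $\min_i\mathcal H^2(\Gamma_i)$, we get $|c_i|\le C$. So (iii) holds with $\varphi^*=\varphi^0-\chi+\sum c_i\zeta_i$, where the $\zeta_i$ are fixed smooth functions with $\zeta_i=\delta_{ij}$ on $\Gamma_j$.
\end{proof}

Let $\omega=1+\varphi^2$, so that $1\le\omega\le\psi$. Let $\kappa=q/(q-2)\in(1,3)$ and $d\mu=\Theta^6dx$. For $p\ge1$ define the energies
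$$Y_p=\int\s\omega^p|\nabla\varphi|^2,\qquad R_p=\int\s\psi^p|\bk|^2,\qquad Z_p=Y_p+R_p,$$
and the norms
$$N_p=\|\Theta^2\psi^p\|_3=\|\psi\|_{L^{3p}(\mu)}^p,\qquad Q_p=\|\Theta^2\psi^p\|_\kappa,\qquad S_p=\|\psi^{p+4}\|_{L^\kappa(\mu)} .$$
All of them are finite. The boundary condition enters through
$$B_p=\int\J\cdot\nabla b_p(\varphi),\qquad b_p(t)=\int_0^t(1+s^2)^p\,ds .$$
Since $\nabla\cdot\J=0$, we may replace $b_p(\varphi)$ here by any $H^1$ function with the same trace.

\begin{Lem}\label{energy}
For every $p\ge1$ and every cut-off $g$, with $C$ independent of both,
\begin{gather}
R_p\le C\min\{Q_p,S_p\},\qquad Z_p\le2B_p+2R_p,\label{RZ}\\
\int\psi^p|g'(u)||\nabla u|^2\le Cp^2Z_p,\label{wlevel}\\
N_p\le Cp^3Z_p+C\min\{Q_p,S_p\}.\label{NZ}
\end{gather}
\end{Lem}

\begin{proof}
{\it Step 1}. To estimate $R_p$ we may assume \eqref{tame2}, since otherwise $\bk=\0$. As $\theta$ is Lipschitz, $(1/\theta)'\le C\theta^{-2}\le Ce^{|s|^\beta}\rho$. Integration gives $1/\Theta\le CW\psi$. Hence
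$$\s(u)\le CW\Theta^2\le CW^5\psi^4\Theta^6 .$$
H\"older's inequality and Lemma \ref{gauge}(i) now give both bounds for $R_p$. Also
$$B_p=Y_p+\int\s\omega^p\,\bk\cdot\nabla\varphi\ge\tfrac12(Y_p-R_p).$$
This proves \eqref{RZ}.

{\it Step 2}. The function $z=\psi^p-\omega^p$ is admissible in \eqref{id}, and yields
$$p\int\s(\nabla\psi+2\varphi\bk)\cdot(\psi^{p-1}\nabla\psi-\omega^{p-1}\nabla\omega)+\int\s\psi^p|\nabla\varphi|^2\le Z_p .$$
Put $a=\psi^{(p-1)/2}|\nabla\psi|$, $y=\omega^{p/2}|\nabla\varphi|$ and $r=\psi^{p/2}|\bk|$. Then $\omega^{p-1}|\nabla\omega|\le2\psi^{(p-1)/2}y$ and $\psi^{(p-1)/2}|\varphi\bk|\le r$. So the scalar product in the first integral is at least
$$a^2-2ay-2ar-4yr\ge\tfrac12a^2-6(y^2+r^2).$$
It follows that
\begin{equation}\label{Xp}
X_p:=\int\s\big(\psi^{p-1}|\nabla\psi|^2+\psi^p|\nabla\varphi|^2\big)\le CpZ_p .
\end{equation}

{\it Step 3}. Test \eqref{heat} with $(1-g(u))\psi^p$:
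$$\int\psi^p|g'(u)||\nabla u|^2=\int(1-g(u))\big(\s\psi^p|\E|^2-p\psi^{p-1}\nabla u\cdot\nabla\psi\big).$$
On $\{u>m\}$ we have $\nabla u=\s(u)(\nabla\psi-2\varphi\nabla\varphi)$, whence $-\nabla u\cdot\nabla\psi\le\s(u)\varphi^2|\nabla\varphi|^2$. So the right side is at most $(p+2)X_p+2R_p$, and \eqref{wlevel} follows.

{\it Step 4}. Split $\psi^{p/2}=f_1+f_2$ with $f_2=g_1(u)\psi^{p/2}$. By \eqref{Xp} and \eqref{wlevel}, $\int\s|\nabla f_i|^2\le Cp^3Z_p$ for $i=1,2$. Apply Lemma \ref{wSob} to $f_1\in H^1_0(\O)$. To $f_2$, which vanishes where $u\ge m+1$, apply the embedding $H^1(\O)\subset L^6(\O)$. We get
$$N_p=\|\Theta\psi^{p/2}\|_6^2\le Cp^3Z_p+C\int_{\{u\le m+1\}}\psi^p,$$
which implies \eqref{NZ}.
\end{proof}

Fix $p_0\ge1$ such that $(3/\kappa-1)p_0\ge8$.

\begin{Prop}\label{iter}
Suppose that \eqref{power} holds and that
\begin{equation}\label{hyp}
Z_{p_0}\le C(Q_{p_0}+1),\qquad Z_p\le Cp^2S_p+C^p\quad\text{for all }p\ge1 .
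\end{equation}
Then \eqref{aim} holds.
\end{Prop}

\begin{proof}
By \eqref{NZ} and the first inequality in \eqref{hyp}, $N_{p_0}\le C(Q_{p_0}+1)$. By Lemma \ref{gauge}(ii) and H\"older's inequality,
$$Q_{p_0}\le C_\delta+\delta^{1/\kappa-1/3}N_{p_0}.$$
Taking $\delta$ small, we obtain $N_{p_0}\le C$.

By \eqref{NZ} and the second inequality in \eqref{hyp}, there is a constant $C_*\ge1$ such that
$$\|\psi\|_{L^{3p}(\mu)}^p\le C_*p^5\|\psi\|_{L^{\kappa(p+4)}(\mu)}^{p+4}+C_*^p\qquad\text{for all }p\ge1.$$
Define $p_j$ by $\kappa(p_{j+1}+4)=3p_j$. By the choice of $p_0$, $p_{j+1}\ge\frac12(1+3/\kappa)p_j$, so $p_j$ grows geometrically. The numbers $a_j=\max\{C_*,\|\psi\|_{L^{3p_j}(\mu)}\}$ satisfy
$$\log a_{j+1}\le\Big(1+\frac4{p_{j+1}}\Big)\log a_j+\frac{\log(2C_*p_{j+1}^5)}{p_{j+1}} .$$
Since $a_0\le C$, we get $\sup_ja_j\le C$. The measure $\mu$ has the same null sets as Lebesgue measure, so $U\le\psi\le C$ almost everywhere.

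By \eqref{div-rho} we can choose $M$ such that the integral of the original $\rho$ over $[m,M]$ exceeds this bound. We also take $M$ above the finitely many lower bounds imposed on $n$. Then $u\le M$ whenever $n\ge M$.
\end{proof}

\subsection{The electric boundary condition}\

\begin{Thm}\label{boundE}
Under the hypotheses of Theorem \ref{main1}, problem \eqref{PE} has a bounded weak solution, and statement {\rm(i)} of that theorem holds.
\end{Thm}

\begin{proof}
{\it Step 1}. We prove \eqref{power}. Write $\E^0=\nabla\varphi^0+\widehat\h$ with $\h=\Pi\E^0$, as in Lemma \ref{smooth}. Let $g$ be the cut-off \eqref{opt} with $f=\rho$, and put $\widetilde\E=\nabla(g(u)\varphi^0)+\widehat\h$. Since $(1-g(u))\varphi^0\in H^1_0(\O)$, we have $\E-\widetilde\E\in\X$. So $D=\int\J\cdot\widetilde\E$ by \eqref{red}. The Cauchy--Schwarz inequality, \eqref{opt} and \eqref{level} give
$$D\le\int\s|\widetilde\E|^2\le3\ve\|\varphi^0\|_\infty^2D+C_\ve+3\|\widehat\h\|_\infty^2\int\s .$$

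The last term is absent if $\h=\0$. Otherwise $\ell<\infty$, and $\s_n(s)\le(\ell+\ve)(s-m)_++C_\ve$. By \eqref{L1} the last term is then at most $C_1(\ell+\ve)\|\h\|_2^2D+C_\ve$, where $C_1>0$ depends only on $\O$. Put $c_0=1/(2C_1)$. In both cases
$$D\le(\tfrac12+C\ve)D+C_\ve ,$$
and \eqref{power} follows on fixing a small $\ve$.

{\it Step 2}. By Lemma \ref{gauge}(iii), \eqref{power} and \eqref{level},
$$B_p=\int\J\cdot\nabla\big(g_1(u)b_p(\varphi^*)\big)\le\|\J\|_{L^2(\{u\le m+1\})}\big\|\nabla\big(g_1(u)b_p(\varphi^*)\big)\big\|_2\le C^p .$$
So \eqref{hyp} follows from \eqref{RZ}, and Proposition \ref{iter} gives \eqref{aim}.
\end{proof}

\begin{Rem}\label{reg}
A bounded weak solution remains a solution if $\s$ is changed outside the range of $u$ so as to satisfy \eqref{unif}. Hence the regularity results of \cite[Section 4]{PZ} apply to it. For instance, if $\O$ is of class $C^2$ and $u^0\in W^{1,q}(\O)$, then $(u,\H)\in W^{1,q}(\O)\times W^{1,q}(\O,\R^3)$. The same holds for \eqref{PM}, by \cite[Section 6]{PZ}.
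\end{Rem}

\section{Uniqueness under Small Boundary Data}

We follow the energy method of \cite{HRS} and \cite[Section 5]{PZ}. The $L^3$ bound for the field used there is replaced by \eqref{mult}, which holds on Lipschitz domains and for merely measurable coefficients.

\begin{proof}[Proof of Theorem \ref{main3}]
In view of Theorem \ref{exist}, only (ii) remains. Let $(u_1,\H_1)$ and $(u_2,\H_2)$ be weak solutions, with electric fields $\E_1$ and $\E_2$. Put $v=u_1-u_2\in H_0^1(\O)$, and suppose that $\|\F^0\|_q<\eta$. By \eqref{mult}, $\|v\E_i\|_2\le C\eta\|\nabla v\|_2$. As in \eqref{diff},
$$\s_1\|\E_1-\E_2\|_2\le L\|v\E_2\|_2\le CL\eta\|\nabla v\|_2 .$$
By \eqref{dual}, every function in $H_0^1(\O)$ is admissible in \eqref{heat}. Subtracting the two equations and testing with $v$, we find
$$\|\nabla v\|_2^2\le L\|v\E_1\|_2^2+\s_2\|\E_1-\E_2\|_2\|v(\E_1+\E_2)\|_2\le CL\eta^2\|\nabla v\|_2^2,$$
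with $C=C(\O,q,\s_1,\s_2)$. If $CL\eta^2<1$, then $u_1=u_2$ and $\E_1=\E_2$. Hence $\nabla\times\H_1=\nabla\times\H_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In view of Theorem \ref{boundE}, only (ii) remains. Let $\|\E^0\|_q\le1$ and $m=1+\|u^0\|_\infty$. By (i), all bounded weak solutions solve the problem with one and the same conductivity $\s_M$. This function is Lipschitz and satisfies \eqref{unif}, so Theorem \ref{main3}(ii) applies.
\end{proof}

\section{Tangential Boundary Condition}

For \eqref{PM} no bound on the trace of $\varphi$ is available in advance. We use \eqref{div-sigma} instead.

\begin{proof}[Proof of Theorem \ref{main2}]
We keep the setting of Subsection \ref{setup} and verify the hypotheses of Proposition \ref{iter}. Note that $\|\H^0\|_\infty+\|\J^0\|_q\le C$.

{\it Step 1}. Let $g$ be the cut-off \eqref{opt} with $f=\s$, and put
$$\widetilde\J=\nabla\times(g(u)\H^0)=g'(u)\nabla u\times\H^0+g(u)\J^0 .$$
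Since $(1-g(u))\H^0\in H_0^1(\O,\R^3)$, we have $\J-\widetilde\J\in\X^\perp$. By \eqref{div-sigma}, $g$ vanishes beyond a level $C_\ve$. Therefore
\begin{equation}\label{Jt}
\rho(u)|\widetilde\J|^2\le C\ve|g'(u)||\nabla u|^2+C_\ve\Theta^2|\J^0|^2 .
\end{equation}
As $\E\in\X$, we have $D=\int\E\cdot\widetilde\J$. By the Cauchy--Schwarz inequality and \eqref{level},
$$D\le\int\rho|\widetilde\J|^2\le C\ve D+C_\ve .$$
A small $\ve$ gives \eqref{power}. The results of Subsection \ref{common} are now available.

{\it Step 2}. Let $p=p_0$, and define $\widetilde\J$ as above with a new $\ve$. Since $\nabla b_p(\varphi)\in\X$, the estimates \eqref{Jt} and \eqref{wlevel} and H\"older's inequality give
$$B_p=\int\omega^p\,\widetilde\J\cdot\nabla\varphi\le\tfrac14Y_p+\int\rho\psi^p|\widetilde\J|^2\le\big(\tfrac14+C\ve p^2\big)Z_p+C_\ve Q_p .$$
Choose $\ve$ so that $C\ve p_0^2\le1/8$. Then \eqref{RZ} yields $Z_{p_0}\le CQ_{p_0}$.

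{\it Step 3}. For general $p$ we need a constant with polynomial growth in $p$, so we use the fixed cut-off $g_1$. By \eqref{red},
$$B_p=\int\J\cdot\nabla\big(g_1(u)b_p(\varphi)\big)=\int\J^0\cdot\nabla\big(g_1(u)b_p(\varphi)\big).$$
We have $|b_p(\varphi)|\le\psi^{p+1/2}$ and $\int_{\{u\le m+1\}}|\J^0|^2\psi^{p+1}\le CS_p$. Using \eqref{wlevel}, we obtain
$$B_p\le\int_{\{u\le m+1\}}|\J^0|\psi^{\frac{p+1}2}\Big(\omega^{\frac p2}|\nabla\varphi|+\psi^{\frac p2}|g_1'(u)||\nabla u|\Big)\le Cp\,S_p^{1/2}Z_p^{1/2}.$$
With \eqref{RZ}, this gives $Z_p\le Cp^2S_p$.

Thus \eqref{hyp} holds, and Proposition \ref{iter} gives \eqref{aim}. This proves existence and statement (i). Statement (ii) follows from (i) and Theorem \ref{main3}(ii), applied to $\s_M$ as in Section 5.
\end{proof}

\section{Sharpness of the Assumptions}

\begin{proof}[Proof of Theorem \ref{main4}{\rm(i)}]
Let $m=\|u^0\|_\infty$. There is $c>0$ such that $\s(s)\ge c(s+m+1)$ for $s\ge-m$. Let $(u,\H)$ be a weak solution, so that $u\ge-m$ by \eqref{L1}. Fix $\zeta\in C_c^\infty(\O)$ equal to $1$ on the supports of the fields $\nabla\times\A_j$ of Lemma \ref{period}. The classical test function $\zeta^2/(u+m+1)$ in \eqref{heat} gives
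$$c\int|\E|^2\zeta^2\le\int\nabla u\cdot\nabla\frac{\zeta^2}{u+m+1}\le\int|\nabla\zeta|^2 .$$
By Lemma \ref{period}, $\|\Pi\E^0\|_2^2=\|\Pi\E\|_2^2\le C(\O)/c$.
\end{proof}

The next example is a toroidal version of Lacey's non-local model of Ohmic heating \cite{La}, in which finiteness of $\int^\infty\s$ is likewise responsible for thermal runaway.

\begin{proof}[Proof of Theorem \ref{main4}{\rm(ii)}]
Let $r=(x_1^2+x_2^2)^{1/2}$ and $\O=\{(r-2)^2+x_3^2<1\}$. The space $\HN$ is spanned by
$$\h=r^{-2}(-x_2,x_1,0)=\nabla\times(0,0,-\log r).$$
Put $\Sigma(s)=\int_0^s\s$. This function is Lipschitz and bounded above. For $\lambda>0$, let $u=u_\lambda$ minimize $\int(\frac12|\nabla u|^2-\lambda^2r^{-2}\Sigma(u))$ among the axisymmetric functions in $H_0^1(\O)$. Averaging test functions over rotations shows that
$$-\Delta u=\lambda^2r^{-2}\s(u).$$
Hence $0\le u\in H^2(\O)\cap L^\infty(\O)$. Comparison with the zero function gives $\|\nabla u\|_2^2\le C\lambda^2$. Here and below $C$ is independent of $\lambda$.

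Let $\boldsymbol\xi$ be a smooth field equal to $\nu$ on $\p\O$. Multiplying the equation by $\boldsymbol\xi\cdot\nabla u$, we obtain Rellich's identity
$$\frac12\int_{\p\O}|\p_\nu u|^2=\lambda^2\int\Sigma(u)\,\nabla\cdot(r^{-2}\boldsymbol\xi)+\int\Big(\sum_{i,j}\p_i\xi_j\,\p_iu\,\p_ju-\frac12|\nabla u|^2\,\nabla\cdot\boldsymbol\xi\Big).$$
The right side is at most $C\lambda^2$. Therefore
\begin{equation}\label{current}
\lambda\int r^{-2}\s(u)=-\frac1\lambda\int_{\p\O}\p_\nu u\le C .
\end{equation}

Put $\E=\lambda\h$ and $\J=\s(u)\E$. By axial symmetry, $\J$ is orthogonal to $\nabla H^1(\O)$. Also $\Pi\J=I_\lambda\h$, where $0<I_\lambda\le C$ by \eqref{current}. Thus \eqref{heat} and \eqref{red} hold for problem \eqref{PM} with $\H_\lambda^0=I_\lambda(0,0,-\log r)$. Finally, \eqref{current} shows that $\inf_\O\s(u_\lambda)\le C/\lambda$. Since $\s$ is positive and continuous, $\|u_\lambda\|_\infty\to\infty$.
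\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}{\rm(iii)}]
Let $\e=(0,0,1)$, $\O=B(\e,1)$, and
$$\phi(x)=\int_0^\infty\frac{t^{-1/4}}{|x+t\e|}\,dt .$$
Off the half-line $\{-t\e:t\ge0\}$, this function is positive, harmonic and homogeneous of degree $-1/4$. By Euler's identity $x\cdot\nabla\phi=-\phi/4$, the quantity $|\nabla\phi|$ is comparable to $|x|^{-5/4}$ in $\O$.

Take $\E^0=\nabla\phi$ in \eqref{PE} and $\H^0=\frac43\nabla\phi\times x$ in \eqref{PM}. These data have the stated integrability. Since $\nabla\phi$ is divergence-free and homogeneous of degree $-5/4$, we have $\nabla\times\H^0=\nabla\phi$. So in both problems the unique solution of \eqref{red} is $\E=\nabla\phi$.

Suppose that $u\in H^1(\O)$ satisfies \eqref{heat}. The balls $K_j=B(2^{-j}\e,2^{-j-2})$, $j\ge1$, are disjoint and lie in $\O$. Test \eqref{heat} with a fixed nonnegative bump function rescaled to $K_j$. This gives
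$$c\,2^{-j/2}\le C\,2^{-j/2}\|\nabla u\|_{L^2(K_j)}\quad\text{for all }j,$$
with $c,C>0$ independent of $j$. This contradicts $\nabla u\in L^2(\O,\R^3)$.
\end{proof}

\end{document}
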